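\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Fout}{F_{\mathrm{out}}}
\newcommand{\Lin}{L^{\mathrm{in}}}
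\newcommand{\Lout}{L^{\mathrm{out}}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title{A scalar proof of the asymptotics of Muttalib-Borodin determinants
with Fisher-Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier found the large $n$ behavior of Muttalib-Borodin determinants with Fisher-Hartwig singularities by a steepest descent analysis of a vector Riemann-Hilbert problem. We give a short proof of his theorem, with the same range of parameters, the same error term and the same uniformity. In a suitable angular variable, biorthogonality becomes one scalar equation, in which the hard edges are singularities of the same kind as those in the bulk. A Wronskian with Kummer's function removes each singularity, and the Cauchy-Pompeiu formula then gives the asymptotics. The proof uses only elementary complex analysis and three classical formulas for Kummer functions.
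\end{abstract}

\section{Introduction and statement of results}

Let $0<a<b$ and $\theta>0$. We are concerned with the behavior for large $n$ of the Muttalib-Borodin determinant
\begin{equation}\label{Dn}
D_n(w)=\det\bigg(\int_a^b x^{k+j\theta}w(x)dx\bigg)_{j,k=0}^{n-1}
=\frac{1}{n!}\int_{[a,b]^n}\prod_{j<k}(x_k-x_j)(x_k^\theta-x_j^\theta)\prod_{j=1}^n w(x_j)dx_j
\end{equation}
for the weight
\begin{equation}\label{weight}
w(x)=e^{W(x)}\prod_{j=0}^{m+1}|x-t_j|^{\alpha_j}\prod_{j=1}^m\omega_{\beta_j}(x),
\qquad
\omega_{\beta_j}(x)=\begin{cases}e^{i\pi\beta_j},&x<t_j,\\ e^{-i\pi\beta_j},&x>t_j.\end{cases}
\end{equation}
Here $m\geq 0$, the function $W$ is analytic near $[a,b]$, and
\begin{equation}\label{param}
a=t_0<t_1<\dots<t_m<t_{m+1}=b,\qquad \re\alpha_j>-1,\qquad |\re\beta_j|<\tfrac14 .
\end{equation}
Thus $w$ has Fisher-Hartwig (FH) singularities of root and jump type at $t_1,\dots,t_m$, and of root type at $a$ and $b$.

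\medskip For positive $w$, \eqref{Dn} is the partition function of an ensemble introduced by Muttalib \cite{Muttalib} and studied by Borodin \cite{Borodin}. Ratios of such determinants are moment generating functions for the counting function and for the logarithm of the characteristic polynomial. The central limit theorems and rigidity bounds of \cite{Charlier} are deduced from the asymptotics of $D_n(w)$ in this way.

\medskip When $\theta=1$, \eqref{Dn} is a Hankel determinant, whose asymptotics are due to Deift, Its and Krasovsky \cite{DIK,DIK2}. For general $\theta$, weights without singularities fall under \cite{BGK}. Claeys and Romano \cite{CR} characterized the associated biorthogonal polynomials by a $1\times2$ Riemann-Hilbert (RH) problem, and Claeys and Wang \cite{CW} adapted the Deift-Zhou steepest descent method to problems of that type. Charlier \cite{Charlier} carried out this analysis for the weight \eqref{weight} and obtained Theorem \ref{thm} below. The same method has been applied to other Muttalib-Borodin weights, for example in \cite{WZ,Wang}. We are not aware of another proof of Charlier's theorem. Our aim is to give a simpler one.

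\medskip The statement requires some notation. For $c_0>c_1>0$, let
\begin{equation}\label{JK}
J(s)=(c_1s+c_0)\Big(1+\frac1s\Big)^{1/\theta},\qquad
K(s)=(c_1s+c_0)^{\theta}\Big(1+\frac1s\Big).
\end{equation}
Powers and logarithms are principal throughout, and $\Chat$ is the Riemann sphere. The critical points of $J$ are
\[
s_a=\frac{1-\theta-\sqrt{(1-\theta)^2+4\theta c_0/c_1}}{2\theta},\qquad
s_b=\frac{1-\theta+\sqrt{(1-\theta)^2+4\theta c_0/c_1}}{2\theta}.
\]
The next proposition is essentially contained in \cite{CR,Charlier}. We prove it in Section \ref{sec:eq}.

\begin{proposition}\label{prop:eq}
Let $\theta>0$ and $0<a<b$.
\begin{itemize}
\item[(a)] Exactly one pair $c_0>c_1>0$ satisfies $J(s_a)=a$ and $J(s_b)=b$. We fix this pair.
\item[(b)] There is a closed curve $\gamma(\phi)=r(\phi)e^{i\phi}$, with $r$ positive, even, $2\pi$-periodic and real-analytic, such that $\gamma(0)=s_b$, $\gamma(\pi)=s_a$, and
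\[
X(\phi):=J(\gamma(\phi))
\]
is real and even. The function $X$ decreases from $b$ to $a$ on $[0,\pi]$, the real zeros of $X'$ are simple and lie at $\pi\Z$, and $K(\gamma(\phi))=X(\phi)^\theta$.
\item[(c)] Let $D$ be the interior of $\gamma$. The maps $J:\Chat\setminus\overline D\to\Chat\setminus[a,b]$ and $K:D\to\Chat\setminus[a^\theta,b^\theta]$ are conformal bijections. Call their inverses $I_1$ and $I_2$. The boundary value $I_{1,+}$ of $I_1$ from above satisfies $I_{1,+}(X(\phi))=\gamma(\phi)$ for $0<\phi<\pi$.
\item[(d)] The image under $X$ of the measure $d\phi/\pi$ on $[0,\pi]$ has density $\rho(x)=-\frac1\pi\frac{d}{dx}\arg I_{1,+}(x)$. It is the equilibrium measure, in the sense that it solves the Euler-Lagrange equation
\begin{equation}\label{EL}
\int_a^b\big(\log|t-x|+\log|t^\theta-x^\theta|\big)\rho(x)dx=-\ell,\qquad t\in[a,b],
\end{equation}
with $\ell=-\log c_1-\theta\log c_0$. Moreover, for $t\in(a,b)$,
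\begin{equation}\label{identities}
\int_a^t\rho(x)dx=\frac{\pi-\arg I_{1,+}(t)}{\pi},\qquad
\int_a^b\log|t-x|\rho(x)dx=\log\big(c_1|I_{1,+}(t)|\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{theorem}[Charlier {\cite[Theorem 1.4]{Charlier}}]\label{thm}
Let $\theta>0$, let $w$ be given by \eqref{weight}--\eqref{param}, and set $\beta_{\max}=\max_j|\re\beta_j|$, with $\beta_{\max}=0$ if $m=0$. As $n\to\infty$,
\begin{equation}\label{main}
D_n(w)=\exp\Big(C_1n^2+C_2n+C_3\log n+C_4+\bigO\big(n^{-1+4\beta_{\max}}\big)\Big),
\end{equation}
where $C_4$ does not depend on $n$, and
\begin{align*}
C_1&=-\frac\ell2=\frac12\log c_1+\frac\theta2\log c_0,\\
C_2&=\frac{1-\theta}{2}\log c_0-\frac12\log\theta+\log(2\pi)+\int_a^bW(x)\rho(x)dx\\
&\quad+\sum_{j=0}^{m+1}\alpha_j\int_a^b\log|t_j-x|\rho(x)dx+\sum_{j=1}^m\pi i\beta_j\bigg(1-2\int_{t_j}^b\rho(x)dx\bigg),\\
C_3&=-\frac14+\frac{\alpha_0^2+\alpha_{m+1}^2}{2}+\sum_{j=1}^m\bigg(\frac{\alpha_j^2}{4}-\beta_j^2\bigg).
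\end{align*}
The integrals in $C_2$ can be rewritten using \eqref{identities}. The error term is uniform when $\theta$, the $\alpha_j$ and the $\beta_j$ range over compact subsets of $(0,\infty)$, $\{\re\alpha>-1\}$ and $\{|\re\beta|<\frac14\}$, and the distances between $t_0,\dots,t_{m+1}$ are at least a fixed $\delta>0$.
\end{theorem}

\begin{remark}
As in \cite{Charlier}, the constant $C_4$ is not evaluated. The function $W$ is assumed to be real in \cite{Charlier}, which is not needed here.
\end{remark}

We now describe the proof. As in \cite{Charlier}, we expand $D_{n+1}(w)/D_n(w)$ and sum the logarithms. The expansion is obtained in three steps.
\begin{enumerate}
\item The maps $J$ and $K$ carry the biorthogonal polynomial and its Cauchy transform to the two sides of $\gamma$. After normalization they become functions $v$ and $u$ related by one scalar equation. In the polar angle $\phi$, the degree enters this equation only through $e^{-2in\phi}$, and $a,b$ become interior FH singularities.
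\item Near each singularity, Kummer's connection formula is an equation of the same form. The Wronskian of the two equations is analytic at the singularity, and is close to $u$ at a fixed distance from it.
\item Patching $u$, $v$ and the Wronskians together gives a function on $\Chat$ with small $\dbar$-derivative. It is therefore nearly constant, and its deviation from a constant is a sum of residues. This is an a priori estimate for a polynomial, so it also proves that $D_n(w)\neq0$, and no solvability theory is needed.
\end{enumerate}
These steps replace the chain of RH transformations in \cite{Charlier}, the matrix parametrices built from the Bessel and confluent hypergeometric model problems, the evaluation of the global parametrix at the singularities, and the operator theory for shifted RH problems taken from \cite{CW}. The Riemann surface used there for $\theta<1$ is not needed, and neither is the Hankel case of the theorem.

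\medskip Several ingredients come from earlier work. The map $J$ and the passage to the $s$-plane are from \cite{CW,CR}, and the map $K$ appears in \cite{Charlier}. For $\theta=1$, our use of $\phi$ is Szeg\H{o}'s passage from the interval to the circle, which is exploited in \cite{DIK}. Confluent hypergeometric functions were used at FH singularities in \cite{IK,DIK}, and our Wronskian is the scalar counterpart of multiplying an RH solution by the inverse of a local parametrix. Working with a scalar equation for the Cauchy transform goes back to Nuttall \cite{Nuttall}, and $\dbar$-estimates were used for orthogonal polynomials by McLaughlin and Miller \cite{MM}.

\paragraph{Outline.} Section \ref{sec:eq} contains the proof of Proposition \ref{prop:eq}. The three steps above occupy Sections \ref{sec:first}, \ref{sec:local} and \ref{sec:conv}, and Theorem \ref{thm} is deduced in Section \ref{sec:proof}. The formulas for Kummer functions are stated in Appendix \ref{app}.

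\section{Equilibrium problem}\label{sec:eq}

We prove the four parts of Proposition \ref{prop:eq} in order. Put $c=c_0/c_1>1$. Differentiation gives
\begin{equation}\label{logder}
\frac{J'(s)}{J(s)}=\frac{K'(s)}{\theta K(s)}=\frac{(s-s_a)(s-s_b)}{s(s+1)(s+c)},
\qquad \theta(s-s_a)(s-s_b)=\theta s(s+1)-s-c.
\end{equation}
The last polynomial is positive at $-c$ and negative at $-1$ and $0$. Hence $-c<s_a<-1<0<s_b$, and also $s_as_b=-c/\theta$.

\medskip\noindent\emph{Part (a).} The ratio $J(s_b)/J(s_a)$ depends only on $c$ and $\theta$. Since $s_a,s_b$ are critical points, its logarithmic derivative in $c$ is $(s_b+c)^{-1}-(s_a+c)^{-1}<0$. The ratio tends to $\infty$ as $c\to1$, because $s_a\to-1$. It tends to $1$ as $c\to\infty$, because $|s_a|$ and $s_b$ are of order $\sqrt c$. So it equals $b/a$ for exactly one $c$, and $J(s_b)=b$ then determines $c_1$. By the implicit function theorem, $c_0$ and $c_1$ are real-analytic in $\theta$.

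\medskip\noindent\emph{Part (b).} As in \cite{CR,Charlier}, we use monotonicity along rays. On $\C\setminus((-\infty,-c]\cup[-1,0])$ let
\[
G(s)=\theta\arg(s+c)+\arg(1+1/s),
\]
which is a determination of both $\theta\arg J$ and $\arg K$. Since $G(\bar s)=-G(s)$, the quotient $H(r,\phi)=G(re^{i\phi})/\sin\phi$ is real-analytic, including at $\phi\in\pi\Z$, and even in $\phi$. With $s=re^{i\phi}$,
\[
\partial_rH=\frac{\theta c}{|s+c|^2}+\frac1{|s+1|^2}>0 .
\]
For $0<\phi<\pi$, $G$ increases along the ray from $-\phi$ to $\theta\phi$, so it vanishes exactly once. For $\phi=0,\pi$ we have $H=\theta rJ'(s)/J(s)$, which vanishes only at $s_b$ and $s_a$, respectively. Thus $H(\cdot,\phi)$ has a unique zero $r(\phi)$, and this zero is real-analytic in $(\phi,\theta)$ by the implicit function theorem.

On $\gamma$ we have $G=0$, so $J>0$ and $K=J^\theta$. Define
\begin{equation}\label{lambda}
\lambda(\phi)=\frac{\gamma'(\phi)}{i\gamma(\phi)}=1-i\,\frac{r'(\phi)}{r(\phi)},\qquad\text{so that}\qquad \lambda(\phi)+\lambda(-\phi)=2 .
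\end{equation}
As $\gamma'\neq0$, the derivative $X'=J'(\gamma)\gamma'$ vanishes only at $\pi\Z$, and to first order. This proves (b).

\medskip\noindent\emph{Part (c).} Since $\overline D\cap\R=[s_a,s_b]$, the map $J$ is meromorphic outside $\gamma$ and $K$ is meromorphic inside. Each has a single, simple pole, at $\infty$ and at $0$ respectively. In the upper half plane, $0<G<\theta\pi$ outside $\gamma$ and $-\pi<G<0$ inside. Hence $\im J>0$ outside and $\im K<0$ inside, with the opposite signs in the lower half plane. On the real line, \eqref{JK} and \eqref{logder} give $J<a$ on $(-\infty,s_a)$, $J>b$ on $(s_b,\infty)$, $K<a^\theta$ on $(s_a,0)$ and $K>b^\theta$ on $(0,s_b)$. So the two maps omit the segments $[a,b]$ and $[a^\theta,b^\theta]$. They send $\gamma$ into these segments, so by the argument principle they take every other value exactly once. The formula for $I_{1,+}$ follows from the sign of $\im J$.

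\medskip\noindent\emph{Part (d).} The formula for $\rho$ and the first identity in \eqref{identities} follow from $\arg I_{1,+}(X(\phi))=\phi$. Since $X$ is even, \eqref{lambda} gives, for every integrable $\psi$,
\begin{equation}\label{average}
\frac1{2\pi i}\oint_\gamma\psi(J(s))\frac{ds}{s}=\frac1{2\pi}\int_{-\pi}^{\pi}\psi(X(\phi))\lambda(\phi)d\phi=\int_a^b\psi(x)\rho(x)dx .
\end{equation}
Take $\psi(x)=(z-x)^{-1}$ and compute the residue outside $\gamma$. Then take $\psi(x)=(z-x^\theta)^{-1}$, for which $\psi(J)=(z-K)^{-1}$ on $\gamma$, and compute the residue inside. The results are $I_1'(z)/I_1(z)$ and $-I_2'(z)/I_2(z)$. Integrating in $z$, with $I_1(z)\sim z/c_1$ and $I_2(z)\sim c_0^\theta/z$ at infinity, we get
\[
\int_a^b\log|z-x|\rho(x)dx=\log\big(c_1|I_1(z)|\big),\qquad
\int_a^b\log|z-x^\theta|\rho(x)dx=\log\frac{c_0^\theta}{|I_2(z)|}.
\]
Let $z$ tend vertically to $t=X(\phi)$ in the first formula and to $t^\theta$ in the second. Both $|I_1|$ and $|I_2|$ tend to $r(\phi)$. This gives \eqref{EL} and the second identity in \eqref{identities}. \qed

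\section{Asymptotic analysis: first steps}\label{sec:first}

Fix $a,b,m,W$ and a compact set $\Omega$ of parameters $(\theta,t_j,\alpha_j,\beta_j)$ satisfying $\theta>0$ and \eqref{param}. The constants $C$, $\eta$, $n_0$ and those implied by $\bigO$ depend only on these data, unless stated otherwise.

\subsection{The angular variable}

Let $\sigma_j\in[0,\pi]$ be defined by $X(\sigma_j)=t_j$, so that $\sigma_0=\pi$ and $\sigma_{m+1}=0$. Let $\cS\subset\R/2\pi\Z$ consist of the $2m+2$ points $\pm\sigma_j$. To each $\sigma\in\cS$ we attach two exponents:
\begin{equation}\label{AB}
A_{\pm\sigma_j}=\frac{\alpha_j}{2}\mp\beta_j\quad(1\le j\le m),\qquad
A_{\sigma_j}=\alpha_j+\frac12\quad(j=0,m+1),\qquad B_\sigma=A_{-\sigma}.
\end{equation}
By \eqref{param},
\begin{equation}\label{ABbounds}
\re(A_\sigma+B_\sigma)>-1,\qquad \re B_\sigma>-1,\qquad |\re(A_\sigma-B_\sigma)|\le2\beta_{\max}.
\end{equation}

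Choose $\eta>0$ so small that the points of $\cS$ are more than $8\eta$ apart, and that on a neighborhood of the strip
\[
\Sigma=\{\phi\in\C/2\pi\Z:|\im\phi|\le4\eta\}
\]
the map $\gamma$ is analytic, injective and avoids $(-\infty,-c]\cup[-1,0]$. We identify $\phi\in\Sigma$ with $s=\gamma(\phi)$. The upper half of $\Sigma$ then lies inside $\gamma$ and the lower half outside. We also use the following notation:
\begin{itemize}
\item $\Sigma^*=\{\phi\in\Sigma:\re\phi\notin\cS\}$;
\item $\tau=\phi-\sigma$ is the local coordinate at a point $\sigma\in\cS$;
\item $\check\psi$ is the composition of a function $\psi$ with $\phi\mapsto-\phi$.
\end{itemize}
Since $r$ is even, $\check s=e^{-2i\phi}s$.

\subsection{Factorization of the weight}

We write $\log w$ for the sum of the logarithms of the factors in \eqref{weight}, with $\log e^W=W$, $\log|x-t_j|^{\alpha_j}=\alpha_j\log|x-t_j|$ and $\log\omega_{\beta_j}=\pm i\pi\beta_j$. The following Szeg\H{o} factorization does not involve $n$.

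\begin{lemma}\label{lem:szego}
If $\eta$ is small enough, there are zero-free analytic functions $\Fin$ on $D$ and $\Fout$ on $\Chat\setminus\overline D$ with the following properties.
\begin{itemize}
\item[(a)] Both continue analytically to $\Sigma^*$, and $w(X)|X'|=\lambda\Fin\Fout$ for real $\phi\notin\cS$.
\item[(b)] For each $\sigma\in\cS$, the functions $(-i\tau)^{-A_\sigma}\Fin$ and $(i\tau)^{-B_\sigma}\Fout$ extend analytically to $|\tau|\le4\eta$. These extensions and their reciprocals are bounded by $C$. So are $\Fin^{\pm1}$ at the points of $\Sigma^*$ at distance at least $\eta$ from $\cS$.
\item[(c)] At $s=\infty$ and $s=0$, we have $\Fout(\infty)=1$ and $\Fin(0)=\sqrt{c_0c_1/\theta}\,\exp\int_a^b\rho(x)\log w(x)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $D$ is star-shaped about $0$, the functions
\[
\Lin_\sigma(s)=\log\Big(1-\frac{s}{\gamma(\sigma)}\Big),\qquad
\Lout_\sigma(s)=\log\Big(1-\frac{\gamma(\sigma)}{s}\Big)
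\]
are analytic inside and outside $\gamma$, respectively. They continue analytically to $\Sigma^*$, and to the disks of radius $4\eta$ about the other points of $\cS$. As $\gamma$ is injective and $1-s/\gamma(\sigma)=-i\lambda(\sigma)\tau+\bigO(\tau^2)$, the differences
\begin{equation}\label{locallog}
\Lin_\sigma-\log(-i\tau)\qquad\text{and}\qquad \Lout_\sigma-\log(i\tau)
\end{equation}
extend analytically to $|\tau|\le4\eta$.

Let $A^0_\sigma$ be the exponents \eqref{AB} with the term $\frac12$ omitted at $\sigma=0,\pi$. For real $\phi$ set
\[
V=\log w(X)-\sum_{\sigma\in\cS}\big(A^0_\sigma\Lin_\sigma+A^0_{-\sigma}\Lout_\sigma\big).
\]
Up to analytic terms, $\log w(X)$ equals $\alpha_j\log|\tau|\pm i\pi\beta_j\sgn\tau$ near $\pm\sigma_j$ for $1\le j\le m$, and $2\alpha_j\log|\tau|$ near $\sigma_j$ for $j=0,m+1$. Since $\log(\pm i\tau)=\log|\tau|\pm\frac{i\pi}2\sgn\tau$, these singularities cancel in $V$.

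What remains of them are logarithms of non-vanishing quotients such as $(X-t_j)/\tau$, $(X-b)/\tau^2$ and $(1-s/\gamma(\sigma))/\tau$. These are jointly analytic in $\phi$ and the parameters, because $r$, $c_0$, $c_1$ and the $\sigma_j$ are. By compactness of $\Omega$, the function $V$ is therefore analytic and uniformly bounded in a fixed strip. We decrease $\eta$ so that this strip contains $|\im\phi|\le5\eta$ and $\gamma$ is injective there.

Cauchy's formula on the boundary of that strip gives $V=V_{\mathrm{in}}+V_{\mathrm{out}}$. The two terms are analytic and uniformly bounded on $D\cup\Sigma$ and on $(\Chat\setminus D)\cup\Sigma$, respectively, and $V_{\mathrm{out}}(\infty)=0$. The integrals of $\Lin_\sigma$ and $\Lout_\sigma$ against $ds/s$ over $\gamma$ vanish, so by \eqref{average}
\[
V_{\mathrm{in}}(0)=\frac1{2\pi i}\oint_\gamma V\frac{ds}{s}=\int_a^b\rho(x)\log w(x)\,dx .
\]

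Next, \eqref{logder} gives $X'/\lambda=isJ'(s)=ic_1s(1+1/s)^{1/\theta-1}(1-s_a/s)(1-s_b/s)$. It follows that
\[
\frac{|X'|}{\lambda}=\sqrt{\frac{c_0c_1}{\theta}}\Big(1+\frac1s\Big)^{1/\theta-1}\exp\frac12\sum_{\sigma=0,\pi}\big(\Lin_\sigma+\Lout_\sigma\big),\qquad 0<|\phi|<\pi .
\]
Indeed, both sides are continuous and nonzero there, they have the same square because $s_as_b=-c/\theta$, and each is asymptotic to a positive multiple of $|\phi|$ as $\phi\to0$. The functions
\[
\Fin=\sqrt{\frac{c_0c_1}{\theta}}\exp\Big(V_{\mathrm{in}}+\sum_{\sigma\in\cS}A_\sigma\Lin_\sigma\Big),\qquad
\Fout=\Big(1+\frac1s\Big)^{1/\theta-1}\exp\Big(V_{\mathrm{out}}+\sum_{\sigma\in\cS}B_\sigma\Lout_\sigma\Big)
\]
thus satisfy (a) and (c). Part (b) follows from \eqref{locallog} and the compactness of $\Omega$.
\end{proof}

\subsection{The scalar equation}

Let $p(x)=\kappa x^n+\cdots$ be any polynomial of degree at most $n$ such that
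\begin{equation}\label{orth}
\int_a^bp(x)x^{j\theta}w(x)dx=0,\qquad j=0,\dots,n-1 .
\end{equation}
We allow $\kappa=0$. Put $h=\int_a^bp(x)x^{n\theta}w(x)dx$. By \eqref{orth}, the function
\[
q(y)=\int_a^b\frac{p(x)w(x)}{y-x^\theta}dx,\qquad y\notin[a^\theta,b^\theta],
\]
has the expansion $q(y)=hy^{-n-1}+\cdots$ at infinity. Define
\[
u(s)=-\frac{sK'(s)\,q(K(s))}{2\pi s^n\Fin(s)}\quad\text{inside }\gamma,\qquad\qquad
v(s)=\frac{p(J(s))\Fout(s)}{s^n}\quad\text{outside }\gamma .
\]
We have $K(s)\sim c_0^\theta/s$ at $0$ and $J(s)\sim c_1s$ at $\infty$. Hence $u$ is analytic in $D$, $v$ is analytic in $\Chat\setminus\overline D$, and their values at $s=0$ and $s=\infty$ are
\begin{equation}\label{values}
u(0)=\frac{h}{2\pi c_0^{n\theta}\Fin(0)},\qquad v(\infty)=\kappa c_1^n .
\end{equation}
The function $v$ continues to $\Sigma^*$ because $\Fout$ does. Write $g=\lambda\Fin$.

\begin{lemma}\label{lem:scalar}
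The function $u$ continues analytically to $\Sigma^*$, where
\begin{equation}\label{scalar}
v=u+e^{-2in\phi}\,\frac{\check g}{g}\,\check u .
\end{equation}
Moreover, for each $\sigma\in\cS$, we have $(-i\tau)^{A_\sigma}u=o(1/\tau)$ as $\tau\to0$ with $\im\tau>0$.
\end{lemma}

\begin{proof}
The function $Y(\phi)=K(\gamma(\phi))$ is even and equals $X^\theta$ on the real line. For $\im\phi>0$ put
\[
Q=s^ngu=\frac{i}{2\pi}Y'q(Y).
\]
Since $pw$ is analytic between the points $t_j$, the function $q$ continues analytically across each interval $(t_j^\theta,t_{j+1}^\theta)$, from either side. Its boundary values $q_+$ from above and $q_-$ from below satisfy $(q_--q_+)(x^\theta)=2\pi i\,p(x)w(x)/(\theta x^{\theta-1})$. For $\phi\in(0,\pi)\setminus\cS$ we have $Y'(\phi)<0$, so $Y(\phi+i0)$ lies below the cut and $Y(-\phi+i0)$ lies above it. As $Y'$ is odd,
\[
Q+\check Q=\frac{i}{2\pi}Y'\,\big(q_-(Y)-q_+(Y)\big)=p(X)w(X)|X'| .
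\]
The outer expressions are even, so they agree for all real $\phi\notin\cS$. By Lemma \ref{lem:szego}(a), the right-hand side is $s^ngv$. The formula $Q=s^ngv-\check Q$ therefore continues $Q$ to the lower half of $\Sigma^*$. Dividing it by $s^ng$ and using $\check s=e^{-2i\phi}s$ gives \eqref{scalar}.

For the last claim, $p$ is fixed and the constants may depend on it. Let $\sigma=\pm\sigma_j$, and let $y\to t_j^\theta$ in one half plane. In the integral for $q$, use $x^\theta$ as the variable and bend the path so that it meets $t_j^\theta$ along segments in the other half plane. With $\varepsilon=|y-t_j^\theta|$ this gives
\[
|q(y)|\le C+C\int_0^1\frac{t^{\re\alpha_j}}{t+\varepsilon}dt=o(1/\varepsilon),
\]
and the bound extends by continuity to real $y$ off the cut. Since $Y'/(Y-t_j^\theta)=\bigO(1/\tau)$, we get $Q=o(1/\tau)$. The claim follows from Lemma \ref{lem:szego}(b).
\end{proof}

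In the lower half of $\Sigma$, the factor $e^{-2in\phi}$ in \eqref{scalar} is exponentially small. So $u$ and $v$ almost form a single analytic function on $\Chat$, except near the points of $\cS$.

\section{Local analysis near the singularities}\label{sec:local}

Fix $\sigma\in\cS$ and write $A=A_\sigma$, $B=B_\sigma$. In terms of the Kummer function $U$, define
\[
\Phi(z)=z^AU(A,A+B+1,z),\qquad
\Psi(z)=\frac{\Gamma(B+1)}{\Gamma(A)}\,\frac{(-z)^{B+1}}{z}\,U(B+1,A+B+1,-z).
\]
These functions are analytic off $(-\infty,0]$ and off $[0,\infty)$, respectively. In view of \eqref{ABbounds}, the formulas \eqref{K1}--\eqref{K3} apply and give
\begin{align}
&\cM(z):=e^zz^{-B}\Psi(z)+(-z)^{-A}\Phi(z)\quad\text{extends to an entire function},\label{M1}\\
&\Phi(z)=1+\frac{AB}{z}+\bigO(z^{-2}),\qquad \Psi(z)=\frac{\Gamma(B+1)}{\Gamma(A)\,z}+\bigO(z^{-2})\qquad\text{as }z\to\infty,\label{M2}\\
&z^B\Phi(z)=o(1/z),\qquad (-z)^A\Psi(z)=o(1/z)\qquad\text{as }z\to0.\label{M3}
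\end{align}

By Lemma \ref{lem:szego}(b), applied at $\sigma$ and at $-\sigma$, the function
\[
E_\sigma(\tau)=\frac{(i\tau)^{-B}\check g}{(-i\tau)^{-A}g}
\]
is analytic and bounded by $C$ on $|\tau|\le4\eta$. For $\sigma=0,\pi$, the numerator is the denominator evaluated at $-\tau$, so $E_\sigma(0)=1$. Set
\[
z=2in\tau,\qquad u^*=e^{-2in\sigma}(2n)^{A-B}E_\sigma(\tau)\,\check u .
\]
With this notation, \eqref{scalar} takes the same form as \eqref{M1}:
\begin{equation}\label{P}
P:=e^zz^{-B}v=e^zz^{-B}u+(-z)^{-A}u^* ,
\end{equation}
and $P$ extends analytically to $|\tau|<4\eta$ by the definition of $v$ and Lemma \ref{lem:szego}(b). The Wronskian of the two equations is
\[
\cW_\sigma=u\,\Phi(z)-u^*\,\Psi(z),\qquad |\tau|<4\eta,\quad\re\tau\neq0 .
\]
We put $\epsilon_n=n^{-1+2\beta_{\max}}$ and
\begin{equation}\label{d}
d_\sigma(\tau)=e^{-2in\sigma}(2n)^{A-B}\,\frac{\Gamma(B+1)}{\Gamma(A)}\,E_\sigma(\tau).
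\end{equation}
By \eqref{ABbounds}, $d_\sigma=\bigO(n\epsilon_n)$.

\begin{lemma}\label{lem:W}
The function $\cW_\sigma$ extends analytically to the disk $|\tau|<4\eta$. For $2\eta\le|\tau|\le3\eta$ with $\re\tau\ne0$, and $n$ large,
\begin{equation}\label{match}
\cW_\sigma-u=\frac{A_\sigma B_\sigma\,u-d_\sigma(\tau)\,\check u}{2in\tau}+\bigO\Big(\frac{\epsilon_n}{n}\big(|u|+|\check u|\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{M1} and \eqref{P},
\[
\cW_\sigma=(-z)^A\big(\cM u-P\Psi\big)=e^{-z}z^B\big(P\Phi-\cM u^*\big).
\]
For $\im\tau>0$ we have $\re z<0$, and every factor in the first expression is analytic. For $\im\tau<0$ we have $\re z>0$, and every factor in the second expression is analytic. Hence $\cW_\sigma$ is analytic in the punctured disk. The same two expressions are $o(1/\tau)$ as $\tau\to0$ in their half disks, by \eqref{M3} and by Lemma \ref{lem:scalar} applied at $\sigma$ and $-\sigma$. So the singularity at $\tau=0$ is removable. Finally, \eqref{match} follows by substituting \eqref{M2} in the definition of $\cW_\sigma$.
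\end{proof}

\section{The convergence of $u(0)/v(\infty)$}\label{sec:conv}

\begin{proposition}\label{prop:conv}
There is $n_0$ such that the following holds for all $n\ge n_0$ and every polynomial $p=\kappa x^n+\cdots$ satisfying \eqref{orth}. If $\kappa=0$, then $p=0$. If $\kappa\ne0$, then
\begin{equation}\label{conv}
\frac{u(0)}{v(\infty)}=1+\frac1{2n}\sum_{\sigma\in\cS}\lambda(\sigma)\big(A_\sigma B_\sigma-d_\sigma(0)\big)+\bigO(\epsilon_n^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Patching $u$ and $v$.} Let $\chi:\Chat\to[0,1]$ be smooth, equal to $1$ on $D\cup\{\im\phi\ge-\eta/2\}$ and to $0$ outside $D\cup\{\im\phi>-\eta\}$. For $\sigma\in\cS$, let $\chi_\sigma:\Chat\to[0,1]$ be smooth, equal to $1$ on $|\tau|\le2\eta$ and supported in $|\tau|\le3\eta$. We choose them independently of $n$, with first derivatives bounded by $C$.

Let $\cX$ be the sphere with the disks $|\phi-\sigma|<2\eta$, $\sigma\in\cS$, removed. The function $u$ is analytic in $D\cup\Sigma$ except on the segments $\sigma-i[0,4\eta]$, and $\chi$ vanishes near the points where these segments meet $\cX$. So
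\[
S=\chi u+(1-\chi)v
\]
is smooth on a neighborhood of $\cX$. Let $N=\max_{\cX}|S|$, which is finite.

Consider a point of $\cX\cap\Sigma^*$ with $\im\phi\le-\eta/2$. Its reflection $-\phi$ lies in $\cX\cap D$, so $|\check u|=|\check S|\le N$. By \eqref{scalar} and Lemma \ref{lem:szego}(b), $|u-v|\le Ce^{-n\eta}N$ at this point. Since $\dbar S=(u-v)\dbar\chi$ and $u-S=(1-\chi)(u-v)$, where $\dbar=\partial/\partial\bar s$, we obtain
\begin{equation}\label{expsmall}
\dbar S=\bigO(e^{-n\eta}N)\quad\text{on }\cX,\qquad u=S+\bigO(e^{-n\eta}N)\quad\text{on }\cX\cap\Sigma^*.
\end{equation}
Together with \eqref{match}, this gives on each annulus $2\eta\le|\tau|\le3\eta$
\begin{equation}\label{WS}
\cW_\sigma-S=\frac{A_\sigma B_\sigma\,S-d_\sigma(\tau)\,\check S}{2in\tau}+\bigO\Big(\frac{\epsilon_nN}{n}\Big)=\bigO(\epsilon_nN),
\end{equation}
first for $\re\tau\neq0$ and then everywhere by continuity.

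\medskip\noindent\emph{The a priori estimate.} Define
\[
R=S+\sum_{\sigma\in\cS}\chi_\sigma(\cW_\sigma-S)\quad\text{on }\cX,\qquad R=\cW_\sigma\quad\text{on }|\phi-\sigma|<2\eta .
\]
By Lemma \ref{lem:W}, $R$ is smooth on $\Chat$. It equals $u$ near $s=0$ and $v$ near $s=\infty$. Its $\dbar$-derivative is supported in $\cX\cap\Sigma$, where \eqref{expsmall} and \eqref{WS} give
\begin{equation}\label{dbarR}
\dbar R=\sum_{\sigma\in\cS}(\cW_\sigma-S)\dbar\chi_\sigma+\bigO(e^{-n\eta}N)=\bigO(\epsilon_nN).
\end{equation}
The Cauchy-Pompeiu formula, with $dA$ the area measure, reads
\begin{equation}\label{CP}
R(s)=v(\infty)-\frac1\pi\iint_{\C}\frac{\dbar R(s')}{s'-s}\,dA(s').
\end{equation}
The kernel is locally integrable, so $R=v(\infty)+\bigO(\epsilon_nN)$ everywhere. By \eqref{WS}, also $R-S=\bigO(\epsilon_nN)$ on $\cX$. Hence
\[
\max_{\cX}|S-v(\infty)|\le C\epsilon_nN .
\]
Choose $n_0$ so that $C\epsilon_n\le\frac12$ for $n\ge n_0$. Then $N\le2|v(\infty)|$. If $\kappa=0$, this forces $N=0$, so $v$ vanishes near $\infty$ and $p=0$.

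\medskip\noindent\emph{The first correction.} If $\kappa\ne0$, rescale $p$ so that $v(\infty)=1$. Then $N\le2$ and $S=1+\bigO(\epsilon_n)$ on $\cX$. Inserting this in \eqref{WS} and \eqref{dbarR}, and taking $s=0$ in \eqref{CP}, we find
\[
u(0)=1-\frac1\pi\sum_{\sigma\in\cS}\iint_{\C}\frac{A_\sigma B_\sigma-d_\sigma(\tau)}{2in\tau\,s}\,\dbar\chi_\sigma\,dA(s)+\bigO(\epsilon_n^2).
\]
The factor multiplying $\dbar\chi_\sigma$ is analytic for $|\tau|<4\eta$, apart from at most a simple pole at $\tau=0$. By Stokes' theorem, its integral against $-\frac1\pi\dbar\chi_\sigma\,dA$ is its residue in $s$. Since $ds/s=i\lambda\,d\tau$, this residue is $\lambda(\sigma)(A_\sigma B_\sigma-d_\sigma(0))/(2n)$, which proves \eqref{conv}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $n\ge n_0$. If $D_n(w)$ vanished, some nonzero polynomial of degree less than $n$ would satisfy \eqref{orth}, contrary to Proposition \ref{prop:conv}. So $D_n(w)\neq0$, and \eqref{orth} has a monic solution $p$ of degree $n$. Replacing $x^n$ by $p(x)$ in the last column of $D_{n+1}(w)$ shows that $h=D_{n+1}(w)/D_n(w)$. By \eqref{values},
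\begin{equation}\label{ratio}
\frac{D_{n+1}(w)}{D_n(w)}=2\pi\Fin(0)\,(c_1c_0^\theta)^n\,\frac{u(0)}{v(\infty)}=e^{(2n+1)C_1+C_2}\,\frac{u(0)}{v(\infty)} .
\end{equation}
The second equality follows from Lemma \ref{lem:szego}(c), because the terms of $C_2$ that involve $W$, $\alpha_j$ and $\beta_j$ add up to $\int_a^b\rho\log w\,dx$.

\medskip We now evaluate the sum in \eqref{conv}. At an edge $\sigma=\sigma_j$, $j=0,m+1$, we have $\lambda(\sigma)=E_\sigma(0)=e^{-2in\sigma}=1$ and $A_\sigma=B_\sigma=\alpha_j+\frac12$. So $d_\sigma(0)=A_\sigma$ by \eqref{d}, and the edge contributes
\[
\frac{A_\sigma^2-A_\sigma}{2n}=\frac1n\Big(\frac{\alpha_j^2}{2}-\frac18\Big).
\]
For $1\le j\le m$, we have $\lambda(\sigma_j)+\lambda(-\sigma_j)=2$, so the terms $A_\sigma B_\sigma$ at $\sigma=\pm\sigma_j$ together contribute $\frac1n(\frac{\alpha_j^2}{4}-\beta_j^2)$. These contributions add up to $C_3/n$. Therefore
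\begin{equation}\label{expansion}
\frac{u(0)}{v(\infty)}=1+\frac{C_3}{n}+\sum_{\sigma\in\cS\setminus\{0,\pi\}}b_\sigma e^{-2in\sigma}n^{A_\sigma-B_\sigma-1}+\bigO(\epsilon_n^2),
\end{equation}
where the $b_\sigma$ are independent of $n$ and bounded on $\Omega$.

\medskip Let $Z_n=D_n(w)\exp(-C_1n^2-C_2n-C_3\log n)$. After increasing $n_0$, \eqref{ratio} and \eqref{expansion} give $Z_{n+1}/Z_n=e^{\delta_n}$ with
\[
\delta_n=\sum_{\sigma\in\cS\setminus\{0,\pi\}}b_\sigma e^{-2in\sigma}n^{A_\sigma-B_\sigma-1}+\bigO\big(n^{-2+4\beta_{\max}}\big).
\]
For $\sigma\in\cS\setminus\{0,\pi\}$, the partial sums of $e^{-2ik\sigma}$ are bounded by $1/|\sin\sigma|\le C$. Summation by parts and \eqref{ABbounds} then give
\[
\sum_{k\ge n}e^{-2ik\sigma}k^{A_\sigma-B_\sigma-1}=\bigO\big(n^{-1+2\beta_{\max}}\big).
\]
Since $\beta_{\max}$ stays away from $\frac14$ on $\Omega$, the series $\sum_k\delta_k$ converges, and its tail from $k=n$ is $\bigO(n^{-1+4\beta_{\max}})$ uniformly on $\Omega$. With $C_4=\log Z_{n_0}+\sum_{k\ge n_0}\delta_k$, for any choice of the logarithm, we obtain
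\[
Z_n=\exp\Big(C_4-\sum_{k\ge n}\delta_k\Big)=\exp\Big(C_4+\bigO\big(n^{-1+4\beta_{\max}}\big)\Big).
\]
This is \eqref{main}. The parameter sets in the uniformity statement are compact sets $\Omega$ of the kind fixed in Section \ref{sec:first}, so the proof is complete. \qed

\appendix
\section{Kummer functions}\label{app}

The Kummer function $M(\mathsf a,\mathsf b,z)$ is entire in $z$, and the principal branch of $U(\mathsf a,\mathsf b,z)$ is analytic in $\C\setminus(-\infty,0]$. We use the following classical facts, for $\mathsf a\in\C$ and $\re\mathsf b>0$.
\begin{itemize}
\item[(a)] For $z\notin\R$, the connection formula \cite[(13.2.41)]{DLMF} reads
\begin{equation}\label{K1}
\frac{M(\mathsf a,\mathsf b,z)}{\Gamma(\mathsf b)}=\frac{z^{\mathsf a}(-z)^{-\mathsf a}}{\Gamma(\mathsf b-\mathsf a)}U(\mathsf a,\mathsf b,z)+\frac{z^{\mathsf a-\mathsf b}(-z)^{\mathsf b-\mathsf a}}{\Gamma(\mathsf a)}e^zU(\mathsf b-\mathsf a,\mathsf b,-z).
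\end{equation}
\item[(b)] As $z\to\infty$, uniformly for $|\arg z|<\pi$ and for $(\mathsf a,\mathsf b)$ in compact sets \cite[\S13.7(i)--(ii)]{DLMF},
\begin{equation}\label{K2}
z^{\mathsf a}U(\mathsf a,\mathsf b,z)=1-\frac{\mathsf a(\mathsf a-\mathsf b+1)}{z}+\bigO(z^{-2}).
\end{equation}
\item[(c)] As $z\to0$ with $|\arg z|<\pi$ and $\mathsf a,\mathsf b$ fixed \cite[\S13.2(iii)]{DLMF},
\begin{equation}\label{K3}
z^{\mathsf b}U(\mathsf a,\mathsf b,z)\to0 .
\end{equation}
\end{itemize}
In Section \ref{sec:local} these are applied with $\mathsf b=A+B+1$ and with $\mathsf a=A$ or $\mathsf a=B+1$. In particular, the entire function in \eqref{M1} is $\cM(z)=\frac{\Gamma(B+1)}{\Gamma(A+B+1)}M(A,A+B+1,z)$.

\end{document}
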